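\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\units}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bbar}{\bar{B}}
\newcommand{\taubar}{\bar{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf t}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{Diag}

\begin{document}
\title{Symplectic Heegaard splittings and a single reflection}
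\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Heegaard splittings and Heegaard pairs}

Let $W$ be a closed oriented 3-manifold, divided into two handlebodies by a
surface $\Sigma$ of genus $g$. The group $V=H_1(\Sigma;\Z)$ carries the
intersection pairing, and the classes that die in the two handlebodies form
subgroups $B$ and $\Bbar$. The triple $(V;B,\Bbar)$ is what the symplectic
representation of the mapping class group remembers about the splitting.
Birman, Johnson and Putman \cite{BJP} classified these triples by the first
homology of $W$, its linking form and one determinant. Our aim is to give a
short proof of their theorem, in which the linking form is never decomposed.

\begin{definition}
Let $V$ be a free abelian group of rank $2g$ with a unimodular alternating
pairing $u\cdot u'$. A subgroup $B$ is \emph{lagrangian} if $B=B^\perp$; it is
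then a direct summand of rank $g$. A \emph{Heegaard pair} of \emph{genus} $g$
is a triple $(V;B,\Bbar)$ with $B$ and $\Bbar$ lagrangian. Isomorphisms must
respect the pairing and each of the two lagrangians. To \emph{stabilize} a pair
is to take its orthogonal sum with $(\Z a\oplus\Z b;\,\Z b,\,\Z a)$, where
$a\cdot b=1$. $\|$
\end{definition}

Since $\Sp(2g,\Z)$ is transitive on lagrangians, isomorphism classes of pairs
are the same as double cosets of the stabilizer of a lagrangian. These double
cosets are the \emph{symplectic Heegaard splittings} of the title.

A \emph{linked group} is a finitely generated abelian group $H$ with a
non-singular symmetric bilinear form $\lambda:T\times T\to\Q/\Z$ on its torsion
subgroup $T$. Its \emph{rank} is the least number of generators of $H$. The
quotient $H=V/(B+\Bbar)$ of a Heegaard pair is a linked group, as we check in
Proposition~\ref{P:model}. If $u,u'\in V$ represent elements of $T$ and
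$mu=b+\bar b$, with $m\geq1$, $b\in B$ and $\bar b\in\Bbar$, then
\begin{equation}\label{E:linking}
\lambda(u,u')=\tfrac1m\,b\cdot u' \pmod 1.
\end{equation}
The pair is \emph{minimal} if $g=\rk H$.

\subsection{Statement of results}

Fix a linked group $(H,\lambda)$ and an integer $g\geq\rk H$. Write
$H=T\oplus\Z^r$ and $n=g-r$. Allowing trivial summands, we have
\[
T\cong\Z/\tau_1\oplus\cdots\oplus\Z/\tau_n,\qquad \tau_1\mid\tau_2\mid\cdots\mid\tau_n .
\]
Put $\tau=\tau_1$, or $\tau=1$ if $n=0$. Thus $\tau$ is the smallest torsion
coefficient of $H$ if $g=\rk H$ and $T\neq0$, and $\tau=1$ in all other cases.

\begin{definition}
Put $\eps=2$ if $\tau$ is even and $\lambda(x,x)$ is a multiple of $2/\tau$ for
every $x\in T$ with $\tau x=0$. Otherwise put $\eps=1$. Let
$\taubar=\eps\tau$, let $\units$ be the group of units of $\Z/\tau$, and let
\[
\sqrt1=\{u\in\units : u^2\equiv1 \bmod \taubar\}.
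\]
This makes sense because $\taubar$ divides both $2\tau$ and $\tau^2$. $\|$
\end{definition}

The condition that $\tau$ be even is tacit in \cite[Definition 7.2]{BJP}.
(References to \cite{BJP} follow the numbering of the arXiv version.)

\begin{definition}
Let $(V;B,\Bbar)$ have genus $g$ and linked quotient $(H,\lambda)$. The
preimage of $T$ in $V/B$ is free of rank $n$. A \emph{linking matrix} of the
pair is a symmetric rational matrix $S$ with
$S_{ij}\equiv\lambda(e_i,e_j)\bmod1$ for some basis $e_1,\dots,e_n$ of this
preimage. $\|$
\end{definition}

The main theorem is the following. For minimal pairs it consists of Theorems
7.1, 7.4, 7.5 and 7.7 of \cite{BJP}.

\begin{theorem}\label{T:main}
Consider the Heegaard pairs of genus $g$ whose linked quotient is isomorphic to
$(H,\lambda)$.
\begin{enumerate}
\item[{\rm(i)}] For a linking matrix $S$ of such a pair, $|T|\det S$ is an
integer prime to $\tau$. Its class modulo $\taubar$ does not depend on the
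choice of $S$. We denote this class by $\det(V;B,\Bbar)$.
\item[{\rm(ii)}] Two such pairs are isomorphic if and only if their
determinants are equal.
\item[{\rm(iii)}] There are exactly $|\units|/|\sqrt1|$ isomorphism classes of
such pairs.
\end{enumerate}
\end{theorem}

The stable classification \cite[\S5]{BJP} is the case $\tau=1$, and needs no
separate argument.

\begin{corollary}\label{C:stable}
Two Heegaard pairs have isomorphic stabilizations if and only if their linked
quotients are isomorphic. If in addition they have the same genus, then one
stabilization suffices, and none is needed unless they are minimal. Every pair
is obtained from a minimal one by stabilizing.
\end{corollary}

These statements solve Problems 1, 3, 4 and 5 of \cite[\S1.5]{BJP}. Problem 2
concerns computable invariants of $\lambda$ itself. In \S\ref{S:linked}, which
is not used in the proof of Theorem~\ref{T:main}, we also give a short proof
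that the phase invariants of \cite[\S6.3]{BJP} are complete.

\subsection{Survey of the literature}

Linking forms go back to Seifert \cite{Sei}, and their classification was
developed by Burger \cite{Bu}, Wall \cite{Wall}, and Kawauchi and Kojima
\cite{KK}. The determinant modulo $\tau$ is due to Birman \cite{Bi}. The
completeness of its strengthened form was proved in an unpublished manuscript
of Birman and Johnson, which grew into \cite{BJP}, and by Montesinos and Safont
\cite{MS}. These two papers are the closest to ours.

Montesinos and Safont describe a double coset by the linking form lifted to a
handlebody. Our Proposition~\ref{P:model} is a form of that description, and
also of Siegel's correspondence between coprime symmetric pairs and rational
symmetric matrices \cite{Maass}. From \cite{BJP} we take the plan of correcting
the determinant of an isomorphism by an isometry and then lifting it. The
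lifting statement, Lemma~\ref{L:lift}, is known. It is contained in
\cite[\S3]{BJP} and in the classification of generating tuples of abelian
groups \cite{DG,Oa}. Reflections of finite forms are a standard tool, notably
in the work of Miranda and Morrison; see \cite{AD} for an account.

\subsection{The method}

Two steps in \cite{BJP} depend on the structure of $\lambda$. Invariance modulo
$2\tau$ is proved there with dual presentations and a study of block matrices
modulo 2. The correcting isometry is built one prime at a time, from the
orthogonal decompositions of Burger and Wall, with separate constructions for
odd and even forms.

We obtain both steps from one integral quadratic form $\phi$, which records
$\tau\lambda(x,x)$ on the elements killed by $\tau$. All its values are
divisible by $\eps$, and this gives invariance through the formula for a
rank-one change in a determinant. One of its values is $\eps$ times a unit
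modulo $\tau$, and the reflection in the corresponding vector is the correcting
isometry. The same formula serves for all primes and both parities. The lifting
is done by Euclid's algorithm, in place of the theory of volumes on exterior
powers. The only outside results used for Theorem~\ref{T:main} are the Smith
normal form and the Chinese remainder theorem.

\section{Heegaard pairs and their linking matrices}\label{S:matrices}

In this section we replace Heegaard pairs by symmetric matrices. Vectors are
columns. For rational matrices, $S\equiv S'$ with no modulus means that $S-S'$
is integral. Given a symmetric rational $n\times n$ matrix $S$, put
\[
R_S=\{x\in\Z^n: Sx\in\Z^n\},\qquad T_S=\Z^n/R_S,\qquad \delta(S)=|T_S|\det S .
\]
The group $T_S$ is finite, and $x\tp Sx' \bmod 1$ is a non-singular linking
form on it. The linked group $T_S$ depends only on $S$ modulo 1.

For $r\geq0$, define a Heegaard pair $\cP(S,r)$ as follows. The group $V$
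consists of all $(x,y,\xi,\eta)$ with $x,y\in\Z^n$ and $\xi,\eta\in\Z^r$. The
pairing is $x\tp y'-y\tp x'+\xi\tp\eta'-\eta\tp\xi'$, and
\[
B=\{(0,y,0,\eta)\},\qquad \Bbar=\{(x,Sx,0,\eta):x\in R_S\}.
\]
Each of these is the set of integer points of a rational isotropic subspace of
half dimension, so is lagrangian.

\begin{proposition}\label{P:model}
\begin{enumerate}
\item[{\rm(a)}] Every Heegaard pair is isomorphic to some $\cP(S,r)$.
\item[{\rm(b)}] The linked quotient of $\cP(S,r)$ is $T_S\oplus\Z^r$. Its
linking matrices are the symmetric matrices $S'\equiv U\tp SU$ with
$U\in\GL(n,\Z)$.
\item[{\rm(c)}] For every such $S'$ we have $\cP(S',r)\cong\cP(S,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $C=B\cap\Bbar$. Since $B/C$ embeds in the free group $V/\Bbar$, there
is a basis $b_1,\dots,b_g$ of $B$ whose last $r$ members form a basis of $C$.
By unimodularity there are $a_i\in V$ with $a_i\cdot b_j=\delta_{ij}$.
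Replacing $a_i$ by $a_i+\sum_{j<i}(a_i\cdot a_j)b_j$ gives a symplectic basis.
In the resulting coordinates $B$ is as above and $C=\{(0,0,0,\eta)\}$. From
$C\subset\Bbar\subset C^\perp$ we get $\Bbar=L\oplus C$, where $L$ is an
isotropic direct summand of rank $n=g-r$ in the $(x,y)$-space. As $L\cap B=0$,
the space $L\otimes\Q$ is the graph of a rational matrix $S$. Isotropy makes
$S$ symmetric, and $L$, being a summand, contains all integer points of the
graph.

(b) We have $B+\Bbar=\{(x,y,0,\eta):x\in R_S\}$, so $H=T_S\oplus\Z^r$. Let
$u=(x,y,0,\eta)$ and $u'=(x',y',0,\eta')$ represent torsion elements. If
$mu=b+\bar b$, then $b=(0,\,my-mSx,\,0,\,*)$. Hence
\[
\tfrac1m\,b\cdot u'=(Sx-y)\tp x'\equiv x\tp Sx' \pmod 1 .
\]
So (\ref{E:linking}) is well defined and is the form of $T_S$. The preimage of
$T$ in $V/B$ is the $x$-space $\Z^n$, whose bases are given by the columns of
the matrices $U\in\GL(n,\Z)$.

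(c) If $S'=U\tp SU+Z$, then
$(x,y,\xi,\eta)\mapsto(Ux,\,(U\tp)^{-1}(y-Zx),\,\xi,\,\eta)$ is symplectic,
preserves $B$, and takes the graph of $S'$ to the graph of $S$.
\end{proof}

We will recognize $T_S$ by means of the next lemma.

\begin{lemma}\label{L:gram}
Let $x_1,\dots,x_n$ be elements of a finite linked group $(T,\lambda)$, and let
$S$ be symmetric with $S_{ij}\equiv\lambda(x_i,x_j)\bmod 1$. If the $x_i$
generate $T$, or if $|T_S|=|T|$, then $e_i\mapsto x_i$ induces an isometry of
$T_S$ onto $T$.
\end{lemma}

\begin{proof}
The kernel $K$ of the map $\Z^n\to T$ lies in $R_S$. If the map is onto, then
$K=R_S$ because $\lambda$ is non-singular. In general
$|T_S|\leq|\Z^n/K|\leq|T|$, so if $|T_S|=|T|$ then $K=R_S$ and the map is onto.
\end{proof}

\section{The determinant, the reflection and the lift}\label{S:lemmas}

This section contains the three ingredients of the proof. Fix a symmetric
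rational $n\times n$ matrix $S$ with $n\geq1$. Write $R=R_S$ and $T=T_S$, and
define $\tau$ and $\eps$ from $T$ and $n$ as in the introduction. By the Smith
normal form, $\tau$ is the largest integer with $R\subset\tau\Z^n$. So
$R=\tau P\Z^n$, where $P$ is an integral matrix with $\det P>0$ which is not
zero modulo any prime. Put
\[
Q=\tau SP,\qquad G=P\tp Q,\qquad \phi(y)=y\tp Gy .
\]
The matrices $Q$ and $G$ are integral, $G$ is symmetric, and
$\delta(S)=\det Q$ because $|T|=\det(\tau P)$. The elements of $T$ killed by
$\tau$ are represented by the vectors $Py$, and $\lambda(Py,Py)=\phi(y)/\tau$.
Therefore
\begin{equation}\label{E:eps}
\eps=2 \iff \tau \text{ and all values of } \phi \text{ are even}.
\end{equation}

\subsection{Proof of invariance}

\begin{lemma}\label{L:det}
The integer $\delta(S)$ is prime to $\tau$, and its class modulo $\taubar$
depends only on $S$ modulo 1.
\end{lemma}

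\begin{proof}
Suppose that a prime $p$ divides $\tau$ and that $Qy\equiv0\bmod p$. Then
$x=\tau Py/p$ and $Sx=Qy/p$ are both integral. Hence $x\in R=\tau P\Z^n$, that
is, $y\equiv0\bmod p$. So $Q$ is invertible modulo $\tau$.

Every integral symmetric matrix is a sum of matrices $\pm zz\tp$ with
$z\in\Z^n$, so it is enough to replace $S$ by $S\pm zz\tp$. This leaves $P$,
$\tau$ and $\eps$ alone, and turns $\det Q$ into
\[
\det(Q\pm\tau zz\tp P)=\det Q\pm\tau\,z\tp P\adj(Q)\,z .
\]
Choose $y$ with $z\equiv Qy\bmod\tau$. Then
$z\tp P\adj(Q)\,z\equiv\phi(y)\det Q\bmod\tau$. By (\ref{E:eps}) this number is
divisible by $\eps$.
\end{proof}

\subsection{The reflection}

\begin{lemma}\label{L:reflect}
If $u^2\equiv1\bmod\taubar$, then there is an integral matrix $N$ with
$N\tp SN\equiv S$ and $\det N\equiv u\bmod\tau$.
\end{lemma}

\begin{proof}
We first find $y$ such that $q=\phi(y)/\eps$ is prime to $\tau$. The quadratic
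form $\phi/\eps$ has the integer coefficients $G_{ii}/\eps$ and $2G_{ij}/\eps$.
No prime $p\mid\tau$ divides all of them. Indeed, $G\not\equiv0\bmod p$ because
$Q$ is invertible modulo $p$. This settles the matter unless $p=2$ and
$\eps=1$, and in that case some $G_{ii}$ is odd by (\ref{E:eps}). So
$\phi/\eps$ is non-zero modulo $p$ at some vector $e_i$ or $e_i+e_j$, and the
Chinese remainder theorem provides $y$.

Put $v=Py$ and $w=Qy$, so that $Sv=w/\tau$ and $w\tp v=\eps q$. If $\eps=2$
then $u$ is odd, so $(u-1)/\eps$ is always an integer. Choose $c$ with
$cq\equiv(u-1)/\eps\bmod\tau$, and put
\[
N=I+c\,vw\tp .
\]
Then $\det N=1+c\eps q\equiv u\bmod\tau$, and
\[
N\tp SN=S+\frac{c\,(2+c\eps q)}{\tau}\,ww\tp .
\]
Finally,
\[
q\cdot c\,(2+c\eps q)\equiv\frac{u-1}{\eps}\,(u+1)=\frac{u^2-1}{\eps}\equiv0\pmod\tau .
\]
As $q$ is prime to $\tau$, we conclude that $N\tp SN\equiv S$.
\end{proof}

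\subsection{The lift}

The last ingredient does not involve the linking form.

\begin{lemma}\label{L:lift}
Let $R\subset\Z^n$ have finite index, and let $\tau$ be the largest integer
with $R\subset\tau\Z^n$. Let $M$ be an integral $n\times n$ matrix whose
columns generate $\Z^n/R$, with $\det M\equiv1\bmod\tau$. Then some
$U\in\SL(n,\Z)$ has the same columns as $M$ modulo $R$.
\end{lemma}

\begin{proof}
Change the basis of $\Z^n$, conjugating $M$, so that
$R=\tau_1\Z\oplus\cdots\oplus\tau_n\Z$ with
$\tau=\tau_1\mid\cdots\mid\tau_n$. We may multiply $M$ on the right by elements
of $\SL(n,\Z)$, and we may alter entries in row $i$ by multiples of $\tau_i$.
Neither move affects the hypothesis or the conclusion.

If $n=1$, take $U=1$. If $n>1$, Euclid's algorithm on the columns makes the
last row $(0,\dots,0,d)$. Here $d$ is prime to $\tau_n$, since the columns
generate. Alter this row to $(0,\dots,0,\tau_n,d)$ and apply Euclid's algorithm
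again, to reach
\[
M=\begin{pmatrix}M_1&*\\0&1\end{pmatrix}.
\]
Express an element of $\bigoplus_{i<n}\Z/\tau_i$ in terms of the columns of
$M$. The coefficient of the last column is a multiple of $\tau_n$, which kills
$\Z^n/R$. So the columns of $M_1$ generate $\bigoplus_{i<n}\Z/\tau_i$. Also
$\det M_1\equiv1\bmod\tau$. By induction we may replace $M_1$ by a matrix of
determinant 1, and then $\det M=1$.
\end{proof}

\section{The classification problem for Heegaard pairs}

\subsection{Proof of completeness and the count. Solutions to Problems 4 and 5}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:model}, the pairs in question are, up to isomorphism, the
$\cP(S,r)$ with $S$ of size $n$ and $T_S$ isometric to $T$. If $n=0$ there is
just one, so assume that $n\geq1$.

(i) We have $\delta(U\tp SU)=\delta(S)$ for $U\in\GL(n,\Z)$. Now apply
Proposition~\ref{P:model}(b) and Lemma~\ref{L:det}.

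(ii) Isomorphic pairs have the same linking matrices, hence the same
determinant. For the converse, consider any two of our pairs, $\cP(S,r)$ and
$\cP(S',r)$. An isometry $T_{S'}\to T_S$ is induced by an integral matrix $M$,
and $S'\equiv M\tp SM$. The columns of $M$ generate $T_S$, which maps onto
$(\Z/\tau)^n$, so $u=\det M$ is prime to $\tau$. By Lemma~\ref{L:det},
\begin{equation}\label{E:square}
\delta(S')\equiv|T|\det(M\tp SM)=u^2\,\delta(S)\pmod{\taubar}.
\end{equation}

Now suppose that the two determinants agree. Since $\delta(S)$ is a unit modulo
$\taubar$, we get $u^2\equiv1\bmod\taubar$. Take $N$ from
Lemma~\ref{L:reflect}. Then
\[
(NM)\tp S\,(NM)\equiv S',\qquad \det(NM)\equiv u^2\equiv1\pmod\tau .
\]
The columns of $NM$ generate $T_S$ by Lemma~\ref{L:gram}, because
$|T_{S'}|=|T_S|$. By Lemma~\ref{L:lift} they agree modulo $R_S$ with the
columns of some $U\in\SL(n,\Z)$. Hence $U\tp SU\equiv S'$, and the pairs are
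isomorphic by Proposition~\ref{P:model}(c).

(iii) Let $x_i$ generate the summand $\Z/\tau_i$ of $T$, and choose a symmetric
$S$ with $S_{ij}\equiv\lambda(x_i,x_j)$. For $u$ prime to $\tau$, the elements
$ux_1,x_2,\dots,x_n$ also generate $T$. By Lemma~\ref{L:gram}, the matrix
\begin{equation}\label{E:reps}
S_u=\diag(u,1,\dots,1)\;S\;\diag(u,1,\dots,1)
\end{equation}
has $T_{S_u}$ isometric to $T$, and $\delta(S_u)=u^2\delta(S)$. By
(\ref{E:square}) no other determinants occur. So by (ii) the isomorphism
classes correspond to the image of the squaring map
$\units\to(\Z/\taubar)^\times$. The kernel of this map is $\sqrt1$.
\end{proof}

\begin{example}
Let $S=\frac18\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, as in
\cite[Example 7.14]{BJP}. Here $\tau=8$, $P=I$ and $\phi(y)=2y_1y_2$, so
$\taubar=16$ and $\sqrt1=\{1,7\}$. For $u=7$ we may take $v=w=(1,1)\tp$ and
$c=3$. This gives
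$N=\left(\begin{smallmatrix}4&3\\3&4\end{smallmatrix}\right)$, with
$N\tp SN=\frac18\left(\begin{smallmatrix}24&25\\25&24\end{smallmatrix}\right)\equiv S$.
There are two minimal pairs with this linked quotient. They come from $S$ and
$S_3=3S$, and have determinants $-1$ and $-9$ modulo 16. $\|$
\end{example}

\begin{remark}
If $|T|$ is odd, then $T$ is an orthogonal sum of cyclic groups \cite{Wall}, so
the $x_i$ in the proof of (iii) may be taken orthogonal and all the matrices
(\ref{E:reps}) diagonal. Every pair with this quotient is then a sum of pairs
of genus one. Its double coset therefore contains a symplectic matrix with four
diagonal blocks, a possibility left open in \cite[\S7.5]{BJP}. $\|$
\end{remark}

\subsection{The stabilization index. Solutions to Problems 1 and 3}

\begin{proof}[Proof of Corollary~\ref{C:stable}]
Stabilization replaces $\cP(S,r)$ by $\cP((0)\oplus S,\,r)$, so it does not
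change the linked quotient $(H,\lambda)$. In any genus $g>\rk H$ we have
$\tau=1$, and Theorem~\ref{T:main}(iii) says that there is exactly one pair
with this linked quotient, up to isomorphism. It also says that there is at
least one of genus $\rk H$. All the assertions follow.
\end{proof}

\section{The classification problem for linked abelian groups}\label{S:linked}

It remains to decide when two linking forms on a finite group $T$ are
isomorphic. Distinct primary components are orthogonal, so we assume that $T$
has exponent $p^d$ for a prime $p$. Write $T[m]$ for the subgroup killed by
$m$, and put $E(z)=e^{2\pi iz}$ and
\[
\Gamma_k(\lambda)=\sum_{x\in T}E\bigl(p^k\lambda(x,x)\bigr),\qquad 0\leq k<d .
\]

\begin{theorem}\label{T:phase}
Each $\Gamma_k(\lambda)$ is either zero or equal to
$\sqrt{|T|\,|T[2p^k]|}\;E(\varphi/8)$ for some $\varphi\in\Z/8$. Call $\varphi$
the \emph{phase} of the sum, and give a zero sum the phase $\infty$. Two
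non-singular linking forms on $T$ are isomorphic if and only if they have the
same phase for every $k$.
\end{theorem}

For $p=2$ this is \cite[Theorem 6.19]{BJP}; see also \cite{KK}. The proof in
\cite{BJP} quotes Burger's theorem that the numbers of solutions of
$\lambda(x,x)=a$ determine $\lambda$, and evaluates the sums on Wall's basic
forms. We need neither step, and we do not reproduce those evaluations. Instead
we count tuples with prescribed linking numbers, in the spirit of Lov\'asz's
method of counting homomorphisms \cite{Lo}.

\subsection{Gauss sums in several variables}

For a quadratic form $f=\sum_{i\leq j}c_{ij}X_iX_j$ in $n$ variables over the
$p$-adic integers $\Z_p$, put
\[
f_\lambda(x)=\sum_{i\leq j}c_{ij}\lambda(x_i,x_j)\quad(x\in T^n),\qquad
\Gamma(f,\lambda)=\sum_{x\in T^n}E(f_\lambda(x)).
\]
The sum is unchanged by a substitution in $\GL(n,\Z_p)$, and is multiplicative
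for sums of forms in disjoint sets of variables. Let $K\subset T^n$ be the
radical of the bilinear form $f_\lambda(x+z)-f_\lambda(x)-f_\lambda(z)$.

\begin{lemma}\label{L:gauss}
If $f_\lambda$ vanishes on $K$, then $\Gamma(f,\lambda)$ is $\sqrt{|T|^n|K|}$
times an eighth root of unity. Otherwise $\Gamma(f,\lambda)=0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(f,\lambda)$. Summing over $x$ first, we get
\[
|\Gamma|^2=\sum_{x,z}E\bigl(f_\lambda(x+z)-f_\lambda(x)\bigr)
=|T|^n\sum_{z\in K}E(f_\lambda(z)).
\]
Since $f_\lambda$ is additive on $K$, this gives $|\Gamma|$. Next, write
$p^d-1$ as a sum of four squares. Multiplication by the corresponding
quaternion is an integral $4\times4$ matrix $L$ with $L\tp L=(p^d-1)I$. It
permutes $(T^n)^4$ and changes the sign of
$f_\lambda(z_1)+\cdots+f_\lambda(z_4)$. Hence $\Gamma^4=\overline{\Gamma}^{\,4}$,
and so $\Gamma^8=|\Gamma|^8$.
\end{proof}

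\begin{lemma}\label{L:binary}
Let $p=2$ and $k\geq 0$, and let $f$ be $2^kXY$ or $2^k(X^2+XY+Y^2)$. Then
$\Gamma(f,\lambda)$ is the same for all non-singular $\lambda$ on $T$.
\end{lemma}

\begin{proof}
Put $m=|T|\,|T[2^k]|$. For the first form, summing over one variable gives
$\Gamma(f,\lambda)=m$. For the second, $K=T[2^k]^2$ because
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ has odd
determinant. So $\Gamma(f,\lambda)=m\zeta$ with $\zeta^8=1$, by
Lemma~\ref{L:gauss}. The map $(x,y)\mapsto(y,-x-y)$ preserves $f_\lambda$ and
permutes the non-zero elements of $T^2$ in orbits of size 3. Hence
$m\zeta\equiv1\bmod3$ in the ring of algebraic integers. As $m$ is a power of
2, this determines $\zeta$ modulo 3. It therefore determines $\zeta$: if two
roots of unity are congruent modulo 3, then one third of their difference is an
algebraic integer with all conjugates of absolute value less than 1, and so is
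zero.
\end{proof}

\subsection{Completeness of the phase invariants}

We use the Jordan splitting of $p$-adic quadratic forms \cite[Chapter 8]{Ca}.
It says that after a substitution in $\GL(n,\Z_p)$, every $f$ is a sum, in
disjoint sets of variables, of forms $aX^2$ with $a\in\Z_p$ and, when $p=2$,
of the forms in Lemma~\ref{L:binary}.

\begin{proof}[Proof of Theorem~\ref{T:phase}]
The first assertion is Lemma~\ref{L:gauss} for $f=p^kX^2$, where $K=T[2p^k]$.
The phases are clearly invariants. Suppose that $\lambda$ and $\lambda'$ have
the same phases, and hence the same sums $\Gamma_k$.

If $a=p^ku$ with $u$ a unit and $k<d$, then $\Gamma(aX^2,\lambda)$ is the image
of $\Gamma_k(\lambda)$ under the Galois automorphism
$E(1/p^d)\mapsto E(u/p^d)$. If $p^d\mid a$, then $\Gamma(aX^2,\lambda)=|T|$. So
the Jordan splitting and Lemma~\ref{L:binary} give
$\Gamma(f,\lambda)=\Gamma(f,\lambda')$ for every $f$.

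Choose generators $x_1,\dots,x_n$ of $T$ and a symmetric $S$ with
$S_{ij}\equiv\lambda(x_i,x_j)$. By orthogonality of characters, the number of
$z\in T^n$ with $\lambda(z_i,z_j)\equiv S_{ij}$ for all $i,j$ is the average of
\[
E\Bigl(-\sum_{i\leq j}c_{ij}S_{ij}\Bigr)\,\Gamma(f,\lambda)
\]
over all $f$ with integer coefficients $0\leq c_{ij}<p^d$. This number is
positive, and it is the same for $\lambda'$. So some $z\in T^n$ has
$\lambda'(z_i,z_j)\equiv S_{ij}$. The two cases of Lemma~\ref{L:gram} now give
$(T,\lambda)\cong T_S\cong(T,\lambda')$.
\end{proof}

\end{document}
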